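# The general second-order theory of a metric and N scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all generally covariant, variational, second-order field equations for a metric and $N$ scalar fields, in every dimension and signature, provided they are smooth down to vanishing scalar gradients. In four dimensions the general Lagrangian consists of a first-order term, the generalized multi-Galileons, the Allys–Akama–Kobayashi terms and a Gauss–Bonnet coupling. For one scalar field we need no assumption at vanishing gradient, and we obtain Horndeski's theorem in every dimension. The proof is a constraint algorithm for the symmetric highest-order multimomenta of the field equations.

## 1. Introduction

### Previous results

Lovelock [2] classified the second-order variational equations for a metric. Horndeski [3] did so for a metric and one scalar field in four dimensions, where the answer is the generalized Galileon [4, 5]. Two extensions have remained open.

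*Higher dimensions.* Generalized Galileons exist in every dimension, but it has not been known whether they are the most general theories there [6].

*Several fields.* Padilla and Sivanesan [7] conjectured that their generalized multi-Galileons are the general answer. This was disproved in [8]. Allys [9] found three further families of terms in flat space, and Akama and Kobayashi [10] covariantized them. The strongest classification so far is that of Ohashi, Tanahashi, Kobayashi and Yamaguchi [11]. They found the form of the field equations for two scalars in four dimensions, but not the Lagrangian. Horndeski [12] took up that case, reports that his proposed theorem fails, and ends with a conjecture. For three or more fields, neither the general equations nor the general action were known [13].

### Statement

Let $V=\mathbb R^n$, $n\ge2$, carry a scalar product $\eta$ of any signature, and let $W=\mathbb R^N$. Let $\Gamma$ be $O(\eta)$ or an open subgroup, so that parity violation is allowed. In an orthonormal frame write
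$$p^I_a=\nabla_a\phi^I,\qquad \phi^I_{ab}=\nabla_a\nabla_b\phi^I,\qquad X^{IJ}=-\tfrac12p^I_ap^{Ja},\qquad \partial^a_I=\partial/\partial p^I_a .$$
The pair $(\phi,p)$ ranges over $\mathcal O\times\mathcal D$. Here $\mathcal O\subset W$ is open and convex, and $\mathcal D\subset W\otimes V^*$ is open and $\Gamma$-invariant.

A *system* consists of a symmetric tensor $E^{ab}$ and scalars $E_I$ that are smooth $\Gamma$-equivariant functions of $(\phi^I,p^I_a,\phi^I_{ab},R_{abcd})$. By the use of normal coordinates, these are exactly the generally covariant second-order expressions. A system is *variational* if $\sqrt{|g|}\,E$ is locally the Euler–Lagrange expression of some Lagrangian. That Lagrangian may have any order and need not be covariant.

We use double forms, that is, the exterior algebra on $2n$ anticommuting generators $\theta^a,\tilde\theta^a$. Put
$$g=\eta_{ab}\theta^a\tilde\theta^b,\quad P^{IJ}=p^I_ap^J_b\theta^a\tilde\theta^b,\quad \Phi^I=\phi^I_{ab}\theta^a\tilde\theta^b,\quad R=\tfrac14R_{abcd}\theta^a\tilde\theta^c\theta^b\tilde\theta^d .$$
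The trace is defined by $[\theta^{a_1}\tilde\theta_{b_1}\cdots\theta^{a_j}\tilde\theta_{b_j}]=\det(\delta^{a_s}_{b_t})$. Thus $[\Phi^I]=\Box\phi^I$, and $2[R]$ is the scalar curvature. For $A=(I_1,\dots,I_r;J_1,\dots,J_r)$ put $P^A=P^{I_1J_1}\cdots P^{I_rJ_r}$.

A *chain of type $(l,r)$* is a family of smooth $\Gamma$-invariant functions $G_{A;K_1\dots K_k}(\phi,p)$, for $0\le k\le l+2$ and $k\equiv l \pmod 2$. They must be totally symmetric in the $K$'s and satisfy
$$\partial^a_LG_{A;K_1\dots K_k}=-G_{A;K_1\dots K_kLM}\,p^{Ma}\qquad(k\le l).\tag{1}$$
Equation (1) says that each member is the $X^{LM}$-derivative of the preceding one. In this form it also makes sense when the $X^{LM}$ are not independent. A chain defines the Lagrangian
$$\mathcal L_{l,r}=\sum_{k+2q=l}\frac1{k!\,q!}\,G_{A;K_1\dots K_k}\,[P^A\Phi^{K_1}\cdots\Phi^{K_k}R^q].$$

**Theorem.**

**(a)** Every $\sqrt{|g|}\,\mathcal L_{l,r}$ has second-order Euler–Lagrange equations.

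**(b)** Let $\mathcal D$ be star-shaped about $0$. Then every variational system is the Euler–Lagrange system of $\sqrt{|g|}\,\mathcal L$, where
$$\mathcal L=\mathcal K(\phi,p)+\sum_{l=1}^{n-1}\mathcal L_{l,0}+\sum_{r=2}^{N}\sum_{l=1}^{n-r}\mathcal L_{l,r}+f(\phi)[R^{n/2}].\tag{2}$$
Here $\mathcal K$ is $\Gamma$-invariant, and the last term occurs only for even $n$.

**(c)** If $N=1$ and $\Gamma=O(\eta)$, the same holds on $\mathcal D=\{X\in\mathcal J\}$ for any open interval $\mathcal J$.

For $n=4$, the terms $\mathcal L_{1,0},\mathcal L_{2,0},\mathcal L_{3,0}$ are the $G_3,G_4,G_5$ terms of [7]. The terms $\mathcal L_{1,2},\mathcal L_{2,2},\mathcal L_{1,3}$ are the three families of [9, 10]. Part (b) says that this list is complete for every $N$, once $\mathcal K$ and the Gauss–Bonnet coupling are included. For $N=1$ and any $n$, (2) is the generalized Galileon together with a coupling to the Euler density.

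The main new results are (b) and (c). Part (a) extends the constructions of [4, 7, 10]. Part (b) covers all equations that are smooth for every field configuration, and also Dirac–Born–Infeld-type equations near $\nabla\phi=0$. For $N\ge2$ we do not classify theories that are singular at $\nabla\phi=0$.

### Method

Prieto-Martínez and Román-Roy [1] remove the ambiguities of second-order field theory by taking the highest-order multimomenta to be *symmetric*. A constraint algorithm then determines the remaining momenta.

Our approach to the inverse problem formally resembles this. If we regard the field equations, paired with a test variation, as a second-order Lagrangian, its symmetric multimomenta are our unknowns. Variationality forces the Legendre map of [1] to descend from third jets to second jets, and it imposes a differential constraint (§4). We propagate this constraint until it terminates (§5). The last surviving quantity determines a chain (§6). Subtracting the corresponding Lagrangian simplifies the system, and we iterate (§7).

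Double forms were used for Galileon-type Lagrangians in [15].

## 2. Preliminaries

### Double forms

Let $\iota_a=\partial/\partial\theta^a$ and $\tilde\iota_a=\partial/\partial\tilde\theta^a$. They are adjoint to multiplication by $\theta_a$ and $\tilde\theta_a$ for the scalar product $\langle\,,\rangle$ induced by $\eta$. For $\omega$ of bidegree $(j,j)$,
$$[\omega]=\Big\langle \frac{g^j}{j!},\omega\Big\rangle,\qquad \frac{g^{n-j}\omega}{(n-j)!}=[\omega]\frac{g^n}{n!},\qquad[\theta^a\tilde\theta^b\omega]=\eta^{ab}[\omega]-[\theta^a\iota^b\omega].\tag{3}$$

For a covector $\xi$ put $\hat\xi=\xi_a\xi_b\theta^a\tilde\theta^b$. Let $\mathcal B_j$ be the span of the products $\hat\xi_1\cdots\hat\xi_j$. Equivalently, it is spanned by the powers $\Psi^j$ of symmetric $(1,1)$-forms. We use the following standard facts [14, 16].

- $\mathcal B_j$ is the irreducible $GL(V)$-module of shape $(2^j)$, and $\mathcal B_2$ is the space of curvature tensors.
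- In bidegree $(j,j)$, it is the kernel of $B=\theta^a\tilde\iota_a$, and also of $\tilde B=\tilde\theta^a\iota_a$.
- The scalar product is nondegenerate on $\mathcal B_j$, and its $\Gamma$-invariant elements are the multiples of $g^j$.

### Operators in $p$

For $u\in W$ put $\partial^a_u=u^I\partial^a_I$, $d_u=\theta_a\partial^a_u$ and $\tilde d_u=\tilde\theta_a\partial_u^a$. The operators $d_u,\tilde d_{u'}$ all anticommute. Put also
$$\mathcal E=p^I_a\partial^a_I,\qquad \Omega_{ab}=p^I_a\partial_{Ib}-p^I_b\partial_{Ia}.$$
On a star-shaped $\mathcal D$, the operator $\mathcal E+c$ is bijective on smooth functions for $c>0$. Its inverse sends $f$ to $\int_0^1\tau^{c-1}f(\tau p)\,d\tau$.

Suppose that $\partial^a_LG_{\dots K}$ is symmetric in $L,K$. Then $\partial^b_M\partial^a_LG_{\dots K}$ is invariant under the transpositions $(LK)$ and $(MK)$. Hence $G$ satisfies the ultrahyperbolic equations of F. John:
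$$\partial^a_L\partial^b_MG=\partial^a_M\partial^b_LG.\tag{4}$$

**Lemma 1.** Let $\mathcal D$ be star-shaped and $s\geq1$. Let $G_{A;K_1\dots K_s}$ be invariant and symmetric in the $K$'s, with $\partial_L^aG_{A;K_1\dots K_s}$ symmetric in $L,K_1,\dots,K_s$. Then $G$ extends to an invariant, totally symmetric family satisfying (1) for all $k\equiv s\pmod2$. If $G$ is independent of $p$, we may also allow $s=0$, and the members with $k>s$ may be taken to be zero.

*Proof.* Apply $\partial^b_L$ to $\Omega_{ab}G=0$ and use (4). This gives
$$(\mathcal E+n-1)\partial_{La}G=p^M_a\,\partial_L^b\partial_{Mb}G.$$
So $G_{\dots LM}=-(\mathcal E+n)^{-1}\partial^b_L\partial_{Mb}G_{\dots}$ satisfies (1). It again satisfies the hypotheses, so we can continue upwards.

To go downwards, note that the one-form $G_{\dots LM}\,dX^{LM}$ on $\mathcal D$ has differential $G_{\dots LMPQ}\,dX^{PQ}\wedge dX^{LM}=0$. Take its primitive vanishing at $0$. ∎

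In particular, for $l\ge1$ the coefficients of $\mathcal L_{l,r}$ have Taylor series at $p=0$ of the form
$$\sum_\nu\frac1{\nu!}\,c_{A;K_1\dots K_kL_1M_1\dots L_\nu M_\nu}(\phi)\,X^{L_1M_1}\cdots X^{L_\nu M_\nu}.$$
The tensors $c$ are arbitrary, apart from total symmetry in the indices after the semicolon. Thus, in the Taylor expansion of (2), the Levi-Civita tensor occurs only in $\mathcal K$.

### Linear algebra in field space

If $C$ is a $GL(W)$-module of covariant tensors, let $\mathsf x$ be the operator on $W^*\otimes C$ that sums the transpositions of the first slot with each other slot. It commutes with equivariant maps of $C$. On a constituent obtained by adding a box to a Young diagram, it acts by the content of that box, that is, column minus row [17]. We write $\mathsf y$ for the analogous operator on spacetime indices.

Fix $i,j\ge0$. For $s\ge0$ define two modules.

- $C_s\subset\Lambda^{i+1}W^*\otimes\Lambda^{j+1}W^*\otimes S^sW^*$ is the span of the tensors $(\lambda\wedge\alpha)\otimes(\lambda\wedge\beta)\otimes\lambda^s$ with $\lambda\in W^*$.
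- $Z_s$ consists of the polynomials $F(w;u_1,\dots,u_i;\tilde u_1,\dots,\tilde u_j)$ that are homogeneous of degree $s+2$ in $w$, multilinear and alternating in each of the two groups, and zero whenever some $u_\nu$ or $\tilde u_\nu$ equals $w$.

When $i=j$, let $C^\circ_s\subset C_s$ be the submodule generated by $\epsilon\otimes\epsilon\otimes(e^1)^s$, where $\epsilon=e^1\wedge\dots\wedge e^{i+1}$.

**Lemma 2.**

1. The map $G\mapsto G(w,u_1,\dots,u_i;\,w,\tilde u_1,\dots,\tilde u_j;\,w,\dots,w)$ is an isomorphism $C_s\to Z_s$. We use it to identify the two.
2. On $W^*\otimes C_s$ the eigenvalues of $\mathsf x$ are at most $s+2$. The eigenspace for $s+2$ is $C_{s+1}$, the first slot becoming a symmetric slot.
3. Let $i=j$. If $i=0$, or if the alternation of $F\in Z_s$ over $u_1,\dots,u_i,\tilde u_1$ vanishes, then $F\in C_s^\circ$. Also $C_{s+1}\cap(W^*\otimes C^\circ_s)=C^\circ_{s+1}$.

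*Proof.* In the ambient space of $C_s$, the first entry of a weight is at most $s+2$. Equality holds exactly for sums of tensors $(e^1\wedge\alpha)\otimes(e^1\wedge\beta)\otimes(e^1)^s$. Hence $C_s$ is the sum of the constituents whose first row has length $s+2$, and its highest vectors have the form just given. Their images are nonzero at $w=e_1$, so the map in (1) is injective.

A highest vector of $Z_s$ is invariant under the substitutions $e^J\mapsto e^J+c^Je^1$ for $J\geq2$. It is therefore determined by its value at $w=e_1$. That value is a sum $\sum\alpha\otimes\beta$ not involving $e^1$. So the vector is the image of $\sum(e^1\wedge\alpha)\otimes(e^1\wedge\beta)\otimes(e^1)^s$. This proves (1).

The same weight argument identifies $C_{s+1}$ with the part of $W^*\otimes C_s$ whose first row has length $s+3$. The content rule then gives (2).

For (3), use highest vectors again. The kernel of the alternation $\Lambda^i\otimes\Lambda^i\to\Lambda^{i+1}\otimes\Lambda^{i-1}$ on the span of $e^2,\dots,e^N$ is irreducible. Its highest vector is $\alpha\otimes\alpha$ with $\alpha=e^2\wedge\dots\wedge e^{i+1}$. Finally, a highest vector of the intersection is $e^1\otimes\gamma$ with $\gamma$ highest in $C^\circ_s$. ∎

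For $s\ge1$, call a function $G$ with values in $C_s^\circ$ *admissible* if $\mathsf x\,\partial^aG=(s+2)\partial^aG$. Then $\partial^aG$ has values in $C^\circ_{s+1}$, so (4) holds. By (4), the additional transposition in $\mathsf x$ acts trivially on second derivatives, so $\partial^aG$ is again admissible.

## 3. Proof of part (a)

Let $D=\theta^a\nabla_a$, $\tilde D=\tilde\theta^a\nabla_a$ and $v^K=\operatorname{grad}\phi^K$. The traces $[D\omega]$ and $[\tilde D\omega]$ are divergences. The Bianchi and Ricci identities give
$$DR=\tilde DR=0,\qquad\tilde D\Phi^K=-\iota_{v^K}R,\qquad\tilde DX^{KM}=-\iota_{v^{(K}}\Phi^{M)},$$
with similar formulas for $D\Phi^K$ and $DX^{KM}$.

Call a double form *simple* if it is a sum of products of $\Phi$'s, $R$'s and equivariant forms depending only on $(\phi,p)$. If $\omega$ is simple, then $D\omega$ and $\tilde D\omega$ are of second order.

For a string $\mathbf L$ of field indices put
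$$\mathcal G^j_{\mathbf L}=\sum_{k+2q=j}\frac1{k!\,q!}G_{A;\mathbf LK_1\dots K_k}P^A\Phi^{K_1}\cdots\Phi^{K_k}R^q,$$
which is zero for $j<0$. Its formal derivatives with respect to $\Phi^K$, $R$ and $X^{KM}$ are $\mathcal G^{j-1}_{\mathbf LK}$, $\mathcal G^{j-2}_{\mathbf L}$ and $\mathcal G^j_{\mathbf LKM}$. Consider
$$\rho=\tilde D\mathcal G^j_{\mathbf L}+\iota_{v^K}\mathcal G^{j+1}_{\mathbf LK}.\tag{5}$$
The terms containing $\tilde DX$ cancel those containing $\iota_v\Phi$. The terms containing $\tilde D\Phi$ cancel those containing $\iota_vR$. In the remaining terms the operators act on $P^A$ or on the argument $\phi$ of $G$, so $\rho$ is simple.

Apply $D$ and use $D\iota_v+\iota_vD=\nabla_v+(\nabla_av^b)\theta^a\iota_b$. It follows that
$$D\tilde D\mathcal G^j_{\mathbf L}+\nabla_{v^K}\mathcal G^{j+1}_{\mathbf LK}\quad\text{is of second order.}\tag{6}$$

Under $\delta\phi=\chi$ we have $\delta\Phi^K=D\tilde D\chi^K$ and $\delta X^{KM}=-\nabla_{v^{(K}}\chi^{M)}$. The variation $\delta P^{IJ}$ involves only $D\chi$ and $\tilde D\chi$.

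Under a metric variation $h=h_{ab}\theta^a\tilde\theta^b$, up to terms algebraic in $h$,
$$\delta R=-\tfrac12D\tilde Dh,\qquad\delta\Phi^K=\tfrac12\big(\nabla_{v^K}h-D\iota_{v^K}h-\tilde D\tilde\iota_{v^K}h\big).$$
All other variations are algebraic in $h$. Integrating by parts gives, modulo second-order expressions,
$$E_K\equiv[D\tilde D\mathcal G^{l-1}_K+\nabla_{v^M}\mathcal G^l_{KM}],\qquad E^{ab}h_{ab}\equiv-\tfrac12\big[h\,(D\tilde D\mathcal G^{l-2}+\nabla_{v^K}\mathcal G^{l-1}_K)\big].$$
Both are of second order by (6). ∎

## 4. The symmetric multimomenta

Let $E$ be a variational system. In coordinates, write $u^\alpha=(g_{ab},\phi^I)$ and $\mathsf E_\alpha=\sqrt{|g|}E_\alpha$. Let $\pi^{ab}_{\alpha\beta}=\partial\mathsf E_\alpha/\partial u^\beta_{ab}$, taken symmetric in $a,b$. The linearization of $\mathsf E$ is formally self-adjoint [18]. This gives the Helmholtz conditions
$$\pi^{ab}_{\alpha\beta}=\pi^{ab}_{\beta\alpha},\tag{H2}$$
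$$\frac{\partial\mathsf E_\alpha}{\partial u^\beta_a}+\frac{\partial\mathsf E_\beta}{\partial u^\alpha_a}=2\frac d{dx^b}\pi^{ab}_{\alpha\beta},\tag{H1}$$
$$\frac{\partial\mathsf E_\alpha}{\partial u^\beta}-\frac{\partial\mathsf E_\beta}{\partial u^\alpha}=\frac12\frac d{dx^a}\Big(\frac{\partial\mathsf E_\alpha}{\partial u^\beta_a}-\frac{\partial\mathsf E_\beta}{\partial u^\alpha_a}\Big).\tag{H0}$$
At fixed metric, the same conditions hold for $E_I$ with the variables $p^I_a,\phi^I_{ab}$ and with $\nabla_a$ in place of $d/dx^a$.

For a test variation $\chi^\alpha(x)$, the Legendre map of [1] for the Lagrangian $\chi^\alpha\mathsf E_\alpha$ has the components
$$\chi^\alpha\pi^{ab}_{\alpha\beta},\qquad \chi^\alpha\frac{\partial\mathsf E_\alpha}{\partial u^\beta_a}-\frac{d}{dx^b}\big(\chi^\alpha\pi^{ab}_{\alpha\beta}\big).$$
By (H1) it does not depend on third derivatives. With $\partial_z(\xi,\zeta)=z^\alpha\xi_a\zeta_b\,\partial/\partial u^\alpha_{ab}$, this is the first of the identities below. The second is the third-order part of (H0).
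$$\partial_{z'}(\xi,\xi)\,\partial_z(\xi,\zeta)\,\mathsf E_\alpha=0,\qquad\partial_{z'}(\xi,\xi)\,\xi_a\Big(\frac{\partial\mathsf E_\alpha}{\partial u^\beta_a}-\frac{\partial\mathsf E_\beta}{\partial u^\alpha_a}\Big)=0.\tag{7}$$

The next lemma is a version of the "property S" argument of [2, 3, 11].

**Lemma 3.** There are unique smooth equivariant functions $T^{k,q}(\phi,p)\in S^{k+1}W^*\otimes\mathcal B_{k+2q}$ such that
$$E_I=\sum_{k+2q\le n}\big\langle T^{k,q}_{IK_1\dots K_k},\Phi^{K_1}\cdots\Phi^{K_k}R^q\big\rangle .$$

*Proof.* Work at a point where $g_{ab}=\eta_{ab}$ and the first derivatives of the metric vanish. For $z=w\in W$, the operator $\partial_z(\xi,\xi)$ moves $\Phi^K$ in the direction $w^K\hat\xi$. For the metric direction $z=\zeta\otimes\zeta$, it moves $R$ in the direction $-\frac12\hat\xi\hat\zeta$, which is symmetric in $\xi,\zeta$. These directions span the space of all $(\Phi,R)$.

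Differentiate $E_I$ in $k$ directions of the first kind and $q$ of the second. The result is a polynomial in $m=k+2q$ covectors $\xi_1,\dots,\xi_m$, quadratic in each. It is annihilated by $\xi_s\cdot\partial/\partial\xi_t$ for $s\ne t$. This is clear if both covectors belong to one curvature direction, and otherwise it is the first identity in (7).

The polynomial is thus $SL_m$-invariant, hence a quadratic form in $\xi_1\wedge\dots\wedge\xi_m$. So it equals $\langle T,\hat\xi_1\cdots\hat\xi_m\rangle$ for a unique $T\in\mathcal B_m$, and it vanishes for $m>n$. It is symmetric in the $\xi$'s, and therefore also in the $w$'s. By (H2), this symmetry extends to the index $I$. Taylor's formula in $(\Phi,R)$ finishes the proof. ∎

Call $(k,q)$ the *type* of a term and $m=k+2q$ its *weight*. Order types by weight, and then by $k$. If the $E_I$ are not all zero, the *leading coefficient* $T$ is the nonzero $T^{k,q}$ of highest type. Write $T(w)=T(w,\dots,w)$.

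We evaluate identities at the origin on *test fields*, for which $g_{ab}=\eta_{ab}-\frac13R_{acbd}x^cx^d$ and $\phi$ is quadratic. These realize all values of $(\phi,p,\Phi,R)$. By homogeneity, at the origin
$$\nabla R=0,\qquad\nabla^2R=R*R,\qquad\nabla^3\phi=R*p,\qquad\nabla^4\phi=R*\Phi,\tag{8}$$
where $*$ denotes a bilinear expression.

**Lemma 4.** If the leading coefficient has weight $m\ge1$, then
$$(\mathsf x-\mathsf y)\,\partial T=(m-1)\,\partial T,\qquad d_wT(w)=\tilde d_wT(w)=0 .$$

*Proof.* Put $Y^a(u;w_0,\dots,w_k)=\partial^a_uT(w_0,\dots,w_k)$. Split $Y=Y_+ + Y_-$, where $Y_+$ is totally symmetric in its $W$-arguments. Then $\mathsf xY_+=(k+1)Y_+$ and $\mathsf xY_-=-Y_-$. On $V\otimes\mathcal B_m$ we have
$$(\mathsf yY)^c=(\theta_e\iota^c+\tilde\theta_e\tilde\iota^c)Y^e .$$
This operator has eigenvalue $2$ on the shape $(3,2^{m-1})$ and eigenvalue $-m$ on the shape $(2^m,1)$.

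Take the part of type $(k,q)$ in the covariant form of (H1). By (8), the action of $\nabla$ on $\phi$ or on $\Phi$ contributes only through $T^{k+1,q}$ or $T^{k+2,q-1}$, and both vanish. So only its action on $p$ contributes.

Contract with $u^Iw^J$ and substitute $\Phi^K=w^K\Psi$ and $R=\Psi^2$. The right side becomes
$$k\big\langle Y^e(w;u,w^k),\Psi_{be}(\theta^b\tilde\theta^c+\theta^c\tilde\theta^b)\Psi^{m-1}\big\rangle=\frac km\big\langle Y^e(w;u,w^k),(\theta^c\iota_e+\tilde\theta^c\tilde\iota_e)\Psi^m\big\rangle .$$
Since the powers $\Psi^m$ span $\mathcal B_m$, we obtain
$$Y(u;w^{k+1})+Y(w;u,w^k)=\frac km\,\mathsf yY(w;u,w^k).$$

Setting $u=w$ gives $k\,\mathsf yY_+=2mY_+$. So $Y_+=0$ if $q\geq1$, and $\mathsf yY_+=2Y_+$ if $q=0$.

Next, $Y_-(u;w^{k+1})=-(k+1)Y_-(w;u,w^k)$. For $k\ge1$ the equation therefore gives $\mathsf yY_-=-mY_-$. For $k=0$, the second identity in (7) gives $\xi_{1a}\langle Y^a_-,\hat\xi_1\cdots\hat\xi_m\rangle=0$. This removes the shape $(3,2^{m-1})$, so again $\mathsf yY_-=-mY_-$.

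On each surviving component, $\mathsf x-\mathsf y=m-1$. Finally, $d_wT(w)$ and $\tilde d_wT(w)$ are $GL(V)$-equivariant images of $Y_+$. They vanish because no shape with three columns occurs among double forms. ∎

## 5. The constraint algorithm

In §§5 and 6, $\mathcal D$ is star-shaped and $m\ge2$.

Since $\theta_e\iota^a=\delta^a_e-\iota^a\theta_e$, Lemma 4 says that $U=T$ satisfies
$$\big((m+1-\mathsf x)\,\partial^aU\big)_L=\iota^ad_LU+\tilde\iota^a\tilde d_LU.\tag{9}$$

This constraint propagates. If $U$ satisfies (9), then so does $U'_M=d_MU$, with $\mathsf x$ now including the new slot $M$. Indeed,
$$d_M\iota^ad_LU=\partial^a_MU'_L+\iota^ad_LU'_M,\qquad d_M\tilde\iota^a\tilde d_LU=\tilde\iota^a\tilde d_LU'_M,$$
and $\partial^a_MU'_L$ is exactly the additional transposition. The same holds for $\tilde d_MU$. Hence all the forms
$$F^{ij}(w;u;\tilde u)=d_{u_1}\cdots d_{u_i}\tilde d_{\tilde u_1}\cdots\tilde d_{\tilde u_j}T(w)$$
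satisfy (9). They have bidegree $(m+i,m+j)$, so the process terminates. The *depth* of $T$ is the largest $i+j$ with $F^{ij}\not\equiv0$.

The next lemma shows that the terminal form is detected by its trace.

**Lemma 5.** Let $F\not\equiv0$ be a smooth equivariant function on $\mathcal D$ with values in double forms of bidegree $(\mu,\nu)$, where $\mu,\nu\ge2$. Suppose that $BF=0$, that $d_IF=\tilde d_IF=0$ for all $I$, and that $F$ satisfies (4). Then $\mu=\nu$ and $[F]\not\equiv0$.

*Proof.* Multiplication by $g$ preserves equivariance and all the equations. Multiply $F$ by the highest power of $g$ that leaves it nonzero, so that now $gF=0$. By (3), it suffices to show that the new bidegree is $(n,n)$. Suppose it is not.

Equivariance gives $(\Omega_{ab}+S_{ab})F=0$, where
$$S_{ab}=\theta_a\iota_b-\theta_b\iota_a+\tilde\theta_a\tilde\iota_b-\tilde\theta_b\tilde\iota_a .$$

If $\mu<n$, put $\vartheta=\theta$. From $\tilde\iota_b(gF)=0$ we get $g\tilde\iota_bF=\theta_bF$. Hence
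$$\theta^aS_{ab}F=(\mu\theta_b+g\tilde\iota_b+\tilde\theta_bB)F=(\mu+1)\theta_bF.$$
If $\mu=n>\nu$, put $\vartheta=\tilde\theta$. The $\theta$-part of $S_{ab}$ then acts as zero, and $\tilde\theta^aS_{ab}F=\nu\tilde\theta_bF$. In both cases
$$\vartheta^aS_{ab}F=\gamma\,\vartheta_bF\quad\text{with }\gamma\ge2 .$$

By (4), the cyclic sum of $\partial_{Jc}\Omega_{ab}F$ over $a,b,c$ vanishes. Therefore
$$(\partial_{Jc}S_{ab}+\partial_{Ja}S_{bc}+\partial_{Jb}S_{ca})F=0.$$
Multiply by $\vartheta^a$. Using $\vartheta^a\partial_{Ja}F=0$ and $S_{bc}\vartheta^a-\vartheta^aS_{bc}=\vartheta_b\delta^a_c-\vartheta_c\delta^a_b$, we obtain
$$(\gamma-1)(\vartheta_b\partial_{Jc}-\vartheta_c\partial_{Jb})F=0 .$$
Consequently
$$0=\vartheta^a(\Omega_{ab}+S_{ab})F=p^I_a\vartheta^a\partial_{Ib}F+\gamma\vartheta_bF=\vartheta_b(\mathcal E+\gamma)F .$$
This holds for every $b$, and the degree of $F$ in $\vartheta$ is less than $n$. So $(\mathcal E+\gamma)F=0$, and hence $F=0$, a contradiction. ∎

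**Proposition 6.** The depth of $T$ is an even number $2i$, with $m+i\le n$. The invariant function $t=[F^{ii}]$ is not identically zero. Moreover:

- if $k=0$, then $i=0$ and $T_I=c_I(\phi)g^m$;
- if $k\ge1$ and $q\ge1$, then $t$ has values in $C^\circ_{k-1}$ and is independent of $p$;
- if $q=0$, then $t$ has values in $C^\circ_{k-1}$ and is admissible.

*Proof.* Among the nonzero $F^{ij}$ with $i+j$ maximal, let $F$ be the one with $i$ maximal. Then $d_IF=\tilde d_IF=0$, so (9) gives
$$\mathsf x\,\partial^aF=(m+1)\,\partial^aF.\tag{10}$$

The commutator of $B$ with $\tilde d_u$ is $d_u$, that of $\tilde B$ with $d_u$ is $\tilde d_u$, and $BT=\tilde BT=0$. This has two consequences. First, $BF$ is a sum of values of $F^{i+1,j-1}$, so $BF=0$. Second, if $j\ge1$, the alternation of $F$ over $u_1,\dots,u_i,\tilde u_1$ is a multiple of $\tilde BF^{i+1,j-1}$, so it vanishes.

Let $k\ge1$. By Lemma 4, $F$ lies in $Z_{k-1}=C_{k-1}$ as a function of its $W$-arguments. If $q\ge1$, then $m+1>k+1$, and (10) with Lemma 2 gives $\partial F=0$. If $q=0$, they give $\partial^aF\in C_k$. In that case $k-1\ge1$, so (4) follows.

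Let $k=0$. Then $Y_+=0$ in the proof of Lemma 4, so $\partial^a_IT_J$ is skew in $I,J$. Thus $F$ is alternating in all its $W$-arguments. The eigenvalues of $\mathsf x$ are then at most $1$, and (10) gives $\partial F=0$.

In every case Lemma 5 applies to the nonzero components of $F$ at fixed $\phi$. Hence $i=j$ and $[F]\not\equiv0$. For $k\ge1$, Lemma 2(3) and (10) give the stated properties of $t$. For $k=0$, the vanishing alternation forces $i=0$. Then $T_I$ is independent of $p$ and invariant, so it is a multiple of $g^m$. ∎

## 6. Realizing the terminal data

**Proposition 7.** Let $k\ge1$, $m=k+2q\geq2$, $r=i+1$ and $\mu=m+i\le n$. Let $G$ be an invariant function with values in $C^\circ_{k-1}$. Assume that $G$ is admissible if $q=0$, and independent of $p$ if $q\ge1$. Extend it to a chain of type $(m-1,r)$, with zero higher members if $q\geq1$, as Lemma 1 allows.

Then the scalar equations of $\mathcal L_{m-1,r}$ contain no type higher than $(k,q)$. Their coefficient $T'$ of type $(k,q)$ has depth at most $2i$, and
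$$[F'^{\,ii}]=c\,(\mathcal E+n)(\mathcal E+\mu+1)\,G\tag{11}$$
for a nonzero constant $c$.

*Proof.* Below, $c$ denotes various nonzero constants independent of $G$.

*Reduction to flat space.* Every term of the Lagrangian has weight $m-1$ and degree at least $q$ in $R$. By (8), each covariant derivative in the scalar Euler–Lagrange expression raises the weight by at most one, and none lowers the degree in $R$. So no type higher than $(k,q)$ occurs.

The part of type $(k,q)$ comes from the term $G_{A;K\dots}[P^A\Phi^{K}\cdots R^q]$, with all derivatives acting on $p$. We may therefore compute it in flat space, with $R$ constant and the argument $\phi$ of $G$ frozen. To find $T'(w)$, substitute $\phi=px+w\psi$, vary $\psi$, and evaluate at $\psi=\frac12\Psi_{ab}x^ax^b$.

Let $\kappa_J=\tilde\iota_{p^J}\iota_{p^J}$ (no sum), the adjoint of multiplication by $P^{JJ}$. It commutes with $B$, so it maps $\mathcal B_s$ to $\mathcal B_{s-1}$. If $\omega\in\mathcal B_s$ is independent of $p^J$, then
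$$d_J\tilde d_J\kappa_J\omega=\theta^a\tilde\theta^b(\tilde\iota_b\iota_a+\tilde\iota_a\iota_b)\omega=(s^2+s-B\tilde B)\omega=s(s+1)\omega.\tag{12}$$

*The case $q\ge1$.* By linearity and $GL(W)$-equivariance, we may take $G=\epsilon\otimes\epsilon\otimes(e^1)^{k-1}$. As in Lemma 2, it then suffices to take $w=e_1$.

The Lagrangian becomes $c\,[P^{11}(\Phi^1)^{k-1}\omega]$, with $\omega=P^{22}\cdots P^{rr}R^q$ constant. Up to a divergence this is $-c\,\phi^1[(\Phi^1)^k\omega]$. Its variation is $-c(k+1)[\Psi^k\omega]$. Hence
$$T'(e_1)=c\,\kappa_r\cdots\kappa_2\,g^\mu .$$
This depends only on $p^2,\dots,p^r$ and has degree $2i$, so the depth is at most $2i$.

With $\alpha=e^2\wedge\dots\wedge e^r$, the form $F'^{\,ii}(e_1;u;\tilde u)$ is $\alpha(u)\alpha(\tilde u)$ times its value at $u=\tilde u=(e_2,\dots,e_r)$. By (12), that value is $c\,g^\mu$. Since $\mathcal EG=0$, this proves (11).

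*The case $q=0$.* Define $U(w)\in\mathcal B_{k-1}$ by requiring that the Lagrangian at $\Phi^K=w^K\Psi$, $R=0$ equals $\langle U(w),\Psi^{k-1}\rangle$. The variation is
$$-\big\langle\partial^a_w\partial^b_wU,\ \Psi_{ab}\Psi^{k-1}-(k-1)\Psi_{cb}\Psi_{ad}\theta^c\tilde\theta^d\Psi^{k-2}\big\rangle=-\frac1k\big\langle\partial^a_w\partial^b_wU,\tilde\iota_b\iota_a\Psi^k\big\rangle .$$
Thus $T'(w)=-\frac1kd_w\tilde d_wU(w)$.

Use this formula to define $T'$ for every admissible $G$, invariant or not. We claim that the depth is at most $2i$ and that
$$[F'^{\,ii}]=c\left\{\binom{n-1}{\mu-1}(\mathcal E+n)(\mathcal E+\mu+1)+\frac12\binom{n-2}{\mu-1}\Omega_{ab}\Omega^{ab}\right\}G.\tag{13}$$
For invariant $G$ this gives (11).

Both claims are linear differential identities in $G$. The Taylor polynomials of an admissible function at any point are admissible, so we may assume that $G$ is a homogeneous polynomial. If its degree is $\nu$, then $\partial^\nu G\in C^\circ_{k-1+\nu}\otimes S^\nu V$. By linearity and equivariance we may therefore take
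$$G=f(p^1)\,\epsilon\otimes\epsilon\otimes(e^1)^{k-1},\qquad w=e_1 .$$
Then $U=c\,\kappa_r\cdots\kappa_2(f\kappa_1g^\mu)$.

Because $T'$ already contains $d_1\tilde d_1$, any further $d_u$ or $\tilde d_u$ acts only on $p^2,\dots,p^r$. So the depth is at most $2i$. As before, (12) gives
$$[F'^{\,ii}]=c\,\alpha(u)\alpha(\tilde u)\,\partial_a\partial_b(fN^{ab}),\qquad N^{ab}=[\theta^a\tilde\theta^b\kappa_1g^\mu/\mu!],$$
where we now write $p$ for $p^1$. Computing in an orthonormal basis with one vector parallel to $p$, and extending by continuity, we find
$$N^{ab}=\binom{n-1}{\mu-1}p^ap^b+\binom{n-2}{\mu-1}\big(p_cp^c\,\eta^{ab}-p^ap^b\big).$$
Formula (13) now follows from the identities
$$\partial_a\partial_b(p^ap^bf)=(\mathcal E+n)(\mathcal E+n+1)f,$$
$$\partial_a\partial^a(p_cp^cf)=(\mathcal E+n)(\mathcal E+2)f+\tfrac12\Omega_{ab}\Omega^{ab}f,$$
and $(n-1)\binom{n-2}{\mu-1}=(n-\mu)\binom{n-1}{\mu-1}$. ∎

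**Lemma 8.** When $i=0$, the Lagrangian $\mathcal L_{m-1,1}$ of Proposition 7 can be replaced by a Lagrangian $\mathcal L_{m-1,0}$.

*Proof.* Put $l=m-1$. For $i=0$ we have $C_s=S^{s+2}W^*$, so $G$ and its derivatives are symmetric in all field indices. Lemma 1 extends $G$ to a chain $H$ of type $(l+2,0)$. We may then take $G_{LM;K\dots}=H_{LMK\dots}$ as the chain of type $(l,1)$.

Form $\mathcal H^j_{\mathbf L}$ from $H$ as in §3. In (5) we now have $\rho=\tilde D\phi^M\,\partial\mathcal H^j_{\mathbf L}/\partial\phi^M$. By (3), (5) and one integration by parts,
$$[P^{LM}\mathcal H^l_{LM}]=-2X^{LM}[\mathcal H^l_{LM}]-[\Phi^L\mathcal H^{l-1}_L]-\Big[P^{LM}\frac{\partial\mathcal H_L^{l-1}}{\partial\phi^M}\Big]+\text{divergence}.$$
The first two terms are $\mathcal L_{l,0}$ for the functions $-(\mathcal E+s)H_{K_1\dots K_s}$, which again satisfy (1). The third is a Lagrangian $\mathcal L_{l-1,1}$, whose scalar equations have weight less than $m$. We may omit it. ∎

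## 7. Proof of parts (b) and (c)

We repeatedly subtract Euler–Lagrange systems of terms of (2). By (a), each difference is again a variational system. Sums of chains of one type are chains, so the subtracted Lagrangians add up to the form (2).

### Step 1: weight at least two

Let $T$ be the leading coefficient, of type $(k,q)$, weight $m\ge2$ and depth $2i$.

Suppose that $k\ge1$. Take $t$ from Proposition 6 and put
$$G=c^{-1}(\mathcal E+n)^{-1}(\mathcal E+m+i+1)^{-1}t .$$
The radial integrals preserve invariance and admissibility. Subtract the system given by Proposition 7, using Lemma 8 if $i=0$. Its Lagrangian occurs in (2), because $r=i+1\le N$ and $l+r=m+i\le n$.

The new coefficient $T-T'$ has depth at most $2i$, and its trace $[F^{ii}]$ vanishes. By Proposition 6, applied to the new system, either $T-T'=0$ or its depth is less than $2i$.

Suppose instead that $k=0$, so that $T_I=c_I(\phi)g^m$. Evaluate the covariant form of (H0) on test fields with constant $\phi$. The right side vanishes, so $\partial c_I/\partial\phi^J=\partial c_J/\partial\phi^I$. Since $\mathcal O$ is convex, $c_I$ is a gradient. Subtracting a suitable $f(\phi)[R^q]$ removes $T$. This Lagrangian is an $\mathcal L_{m,0}$ if $m<n$, and it is the last term of (2) if $m=n$.

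Each subtraction lowers the triple (weight, $k$, depth) lexicographically. After finitely many steps the weight is at most one.

### Step 2: weight one

Now $E_I=T^{ab}_{IJ}\phi^J_{ab}+T_I$, and Lemma 4 gives $\mathsf x\,\partial T=\mathsf y\,\partial T$ for the leading coefficient. We show that
$$T^{ab}_{IJ}=(\sigma\mathcal K)^{ab}_{IJ}:=\partial^{(a}_I\partial^{b)}_J\mathcal K$$
for an invariant $\mathcal K$. This is an equivariant form of a known order reduction (compare [19]), and we include a proof.

First let $T$ be any homogeneous polynomial solution, of degree $d-2$. Then $\partial^{d-2}T\in(W^*)^{\otimes d}\otimes V^{\otimes d}$. By Schur–Weyl duality, its components are linear maps $h$ between irreducible modules of the symmetric group $S_d$. Let $s_\nu=(\nu,\nu+1)$, and let $x_\nu=\sum_{\nu'<\nu}(\nu',\nu)$ be the Jucys–Murphy elements. The symmetries of $T$ and the constraint say that
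$$hs_1=s_1h=h,\qquad hs_\nu=s_\nu h\quad(\nu\ge3),\qquad hx_3=x_3h .$$

Since $x_2=s_1$ and $x_{\nu+1}=s_\nu x_\nu s_\nu+s_\nu$, the map $h$ intertwines every $x_\nu$. Their joint eigenvalues separate standard tableaux [17]. So $h=0$ unless the two shapes agree, and then $h$ is diagonal in Young's basis.

It is supported on the tableaux with $2$ in the first row. Any two of these are connected through standard tableaux by transpositions $s_\nu$ with $\nu\ge3$. The corresponding matrix entries of $s_\nu$ are nonzero, so $h$ is a multiple of $1+s_1$. Hence $\partial^{d-2}T$ is obtained from an element of $S^d(W^*\otimes V)$ by symmetrizing the first two $V$-slots. This says that $T=\sigma\mathcal K$ for a polynomial $\mathcal K$ of degree $d$. The kernel of $\sigma$ corresponds to one-column shapes, so $\sigma$ is injective in degrees $d>n$.

Now let $T$ be smooth, and apply this to its Taylor terms at each point. There is a unique $Q(\phi,p)\in S^{n+1}(W^*\otimes V)$ whose symmetrization is $\partial^{n-1}T$. The same statement one degree higher, together with uniqueness, shows that $\partial Q$ is totally symmetric. By the Poincaré lemma, $Q=\partial^{n+1}\mathcal K_1$ for a unique $\mathcal K_1$ whose $n$-jet at $p=0$ vanishes.

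Then $T-\sigma\mathcal K_1$ is a polynomial solution. It equals $\sigma\mathcal K_2$ for a unique polynomial $\mathcal K_2$ in the $GL(W)\times GL(V)$-invariant complement of $\ker\sigma$. Each step is equivariant and smooth in $\phi$. Subtracting the system of $-(\mathcal K_1+\mathcal K_2)$ leaves weight zero.

### Step 3: weight zero

Now $E_I=E_I(\phi,p)$. Fix $\phi_0\in\mathcal O$. By the homotopy formula [18], applied at fixed metric, $E_I$ is the scalar Euler–Lagrange expression of
$$\int_0^1(\phi^I-\phi_0^I)\,E_I\big(\phi_0+\tau(\phi-\phi_0),\tau p\big)\,d\tau .$$
This is an invariant first-order Lagrangian. After subtracting its system, $E_I=0$.

### Step 4: the metric equations

The linearization of $\mathsf E^{ab}$ in $\phi$ is adjoint to the linearization of $\mathsf E_I=0$ in the metric. So $E^{ab}$ depends only on $R$.

Apply the proof of Lemma 3 to $E^{ab}\xi_{0a}\xi_{0b}$. Its $q$-th derivative is $SL_{2q}$-invariant in $\xi_1,\dots,\xi_{2q}$. By (H2) it is also symmetric in $\xi_0$ and $\xi_1$, so it is $SL_{2q+1}$-invariant. Its value at $R=0$ is thus an invariant element of $\mathcal B_{2q+1}$. Hence
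$$E^{ab}h_{ab}=\sum_{2q<n}c_q\,[hR^q].$$
These are the Lovelock tensors, which are the variations of multiples of $[R^q]$ [2]. Each $[R^q]$ is a constant or an $\mathcal L_{2q,0}$. This proves (b). ∎

### Proof of (c)

If $0\in\mathcal J$, then $\mathcal D$ is star-shaped and (b) applies. So let $0\notin\mathcal J$. The results of §4 do not use star-shapedness, and for $N=1$ we have $Y_-=0$ in Lemma 4.

If the leading type has $q\ge1$, then $\partial T=0$, so $T=c(\phi)g^m$. It is removed by the Lagrangians of Step 1, which in this case are polynomial in $p$. For $k=0$, the gradient condition is automatic.

If $q=0$ and $m\ge1$, then $dT=0$. Invariance under the stabilizer of the non-null covector $p$ gives
$$T=\alpha\,g^m+\beta\,Pg^{m-1},$$
with $\alpha,\beta$ smooth functions of $(\phi,X)$. Let $G(\phi,X)$ be the coefficient of $[\Phi^{m-1}]$ in $\mathcal L_{m-1,0}$. Any such $G$ extends to a chain by differentiation and integration in $X$. By the formula for $T'$ in Proposition 7, the coefficient of type $(m,0)$ in its scalar equation is a nonzero constant times
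$$d\tilde d(G)\,g^{m-1}=-G_X\,g^m+G_{XX}\,Pg^{m-1}.$$

For $m<n$, the equation $0=dT=-(\alpha_X+\beta)\,p_a\theta^a g^m$ gives $\beta=-\alpha_X$. So we take $G_X=-\alpha$. For $m=n$ we have $Pg^{n-1}=-\frac{2X}ng^n$, and we may assume $\beta=0$. We then solve $G_X+\frac{2X}nG_{XX}=-\alpha$, a nonsingular linear equation on $\mathcal J$.

In either case $T$ is removed. At weight zero, (H1) shows that the scalar equation depends only on $\phi$, so it comes from a potential. Step 4 is unchanged. ∎
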